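\documentclass[12pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Exceptional times of compact support for L\'evy superprocesses:
existence, exact dimensions and the smallest support}
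\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study superprocesses on $\R^d$ whose spatial motion is an arbitrary
L\'evy process with jumps and whose branching mechanism is an arbitrary one
with finite mean. We show that times of compact nonempty support exist if and
only if the quadratic coefficient $b$ of the branching mechanism is positive.
In that case they meet a prescribed Borel set of times, before extinction, in
a subset of full Hausdorff dimension. The rate at which mass jumps out of the
current support never exceeds $b$, and this rate determines the exact
dimension of the times at which the support is a compact subset of a given
open set. For the symmetric $\alpha$-stable superprocess we compute the whole
multifractal spectrum of the rate, and we find the optimal size of the support
near extinction, including the constant. These results extend and sharpen
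recent theorems of Hong and Mytnik. The main tool is a soft killing of the
spatial motion which confines it to a compact set while keeping the rate of
loss of mass bounded at all times.
\end{abstract}

\noindent\textbf{Keywords.} Superprocess; L\'evy process; exceptional times;
compact support; multifractal spectrum; extinction.

\smallskip
\noindent\textbf{2020 Mathematics Subject Classification.}
Primary 60J68; secondary 60G17, 60G51, 60J80, 28A80.

\section{Introduction}

We write $M_F$ for the finite Borel measures on $\R^d$, $d\geq1$, with the
weak topology, $\mu(f)$ for the integral of $f$ against $\mu$, and $S(\mu)$
for the closed support of $\mu$. Hausdorff dimension is written $\dim$, with
$\dim\emptyset=0$. Intervals called $I$ are open and nonempty.

Let $\xi$ be a L\'evy process on $\R^d$ with semigroup $(P_t)$ and generator
\[
 Af(x)=\mathsf a\cdot\nabla f(x)+\tfrac12\operatorname{tr}(\Sigma\nabla^2f(x))
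 +\int\bigl(f(x+y)-f(x)-y\cdot\nabla f(x)\1_{\{|y|\leq1\}}\bigr)\nu(\dd y).
\]
Our only standing assumption on $\xi$ is that $\nu\neq0$. Let
\[
 \psi(z)=\beta z+bz^2+\int_0^\infty(e^{-zr}-1+zr)\,\pi(\dd r),
 \qquad \beta\in\R,\quad b\geq0,\quad \int(r\wedge r^2)\,\pi(\dd r)<\infty .
\]
The $(\xi,\psi)$-superprocess is the c\`adl\`ag $M_F$-valued Markov process
$X$ whose laws $\P_\mu$ satisfy, for bounded Borel $f\geq0$,
\begin{equation}\label{e:laplace}
 \E_\mu\bigl[e^{-X_t(f)}\bigr]=e^{-\mu(u_t)},\qquad
 u_t+\int_0^tP_{t-s}\bigl(\psi(u_s)\bigr)\dd s=P_tf;
\end{equation}
see \cite{Fit88,Li11,Per02}. In all the theorems $X_0$ is an arbitrary nonzero
element of $M_F$. By the \emph{stable case} we mean
$A=-(-\Delta)^{\alpha/2}$ with $0<\alpha<2$, and $\psi(z)=z^2/2$, so that
$b=1/2$. Put $\zeta=\inf\{t:X_t=0\}$ and, for open $D\subseteq\R^d$,
\[
 H=\{t>0:S(X_t)\text{ is compact and nonempty}\},\qquad
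 H(D)=\{t\in H:S(X_t)\subseteq D\}.
\]

Perkins \cite{Per90} discovered that jumps of the motion spread the support
instantaneously, so that a fixed time almost surely does not belong to $H$.
Evans and Perkins \cite{EP91} treated other motions, and Li and Zhou
\cite{LZ08} showed that this fixed-time behavior is the same for general
branching mechanisms. Tribe \cite{Tri92} found times of $H$ near extinction,
for $\psi(z)=z^2/2$, when $A$ is bounded and in the stable case with $d=1$ and
$\alpha<1/2$. In the stable case Hong and Mytnik proved that $H$ has dimension
one in every interval before extinction, first for $\alpha<2/3$ \cite{HM25}
and then for all $\alpha<2$ \cite{HM26}. A complementary phenomenon for
lattice equations with stronger noise is studied by Hughes and Ortgiese
\cite{HO26}.

Our first theorem decides for which $(\xi,\psi)$ exceptional times exist, and
which sets of times contain one. In contrast with the fixed-time results, the
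answer depends on the branching mechanism.

\begin{theorem}\label{t:main}
\begin{enumerate}[(a)]
\item If $b=0$, then almost surely $S(X_t)+S(\nu)\subseteq S(X_t)$ for all
$t>0$. In particular $H=\emptyset$.
\item Let $b>0$ and let $E\subseteq(0,\infty)$ be a deterministic Borel set.
Then, almost surely,
\[
 \dim(H\cap E\cap I)=\dim(E\cap I)\qquad\text{for every interval }I\subseteq(0,\zeta).
\]
If $\dim E=0$, then $H\cap E=\emptyset$ almost surely.
\end{enumerate}
\end{theorem}

The main result of \cite{HM26} is the stable case of (b) with $E=(0,\infty)$.
Part (b) also shows that $H$ meets $E$ with positive probability if and only if
$\dim E>0$. Part (a) applies, for example, to $\psi(z)=z^{p}$ with $1<p<2$.

The finer structure of $H$ is governed by one quantity. For $\mu\in M_F$ and
Borel $B\subseteq\R^d$, define
\[
 J_\mu(B)=\int\nu(B-x)\,\mu(\dd x),\qquad \Lambda(\mu)=J_\mu\bigl(S(\mu)^c\bigr),
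\]
and abbreviate $J_t=J_{X_t}$ and $\Lambda_t=\Lambda(X_t)$. We call $\Lambda_t$
the \emph{flux}. It is the rate at which mass jumps out of the current support.

\begin{theorem}\label{t:flux}
Almost surely, $\Lambda_t\leq b$ for all $t>0$. If $b>0$, the following also
hold almost surely.
\begin{enumerate}[(a)]
\item For every open set $D$ and every interval $I$ with $H(D)\cap I\neq\emptyset$,
\[
 \dim\bigl(H(D)\cap I\bigr)=1-\frac1b\,\inf_{t\in H(D)\cap I}J_t(D^c).
\]
\item If $\nu$ has no atoms, then for every interval $I$ and every
$0<\lambda<\sup_{t\in H\cap I}\Lambda_t$,
\[
 \dim\{t\in H\cap I:\Lambda_t=\lambda\}=1-\lambda/b.
\]
\end{enumerate}
\end{theorem}

In the stable case the whole range of $\lambda$ occurs in every interval.

\begin{theorem}\label{t:spectrum}
In the stable case, almost surely, for every interval $I\subseteq(0,\zeta)$ and
every $\lambda\in(0,1/2]$, the set $\{t\in H\cap I:\Lambda_t=\lambda\}$ is
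nonempty and has dimension $1-2\lambda$.
\end{theorem}

We next turn to extinction in the stable case. By Tribe \cite{Tri92}, there is
a random point $F$ such that $X_t/X_t(1)\to\delta_F$ almost surely as
$t\uparrow\zeta$. Fix any norm $\norm\cdot$ on $\R^d$ and set
\[
 R_t=\sup\{\norm{x-F}:x\in S(X_t)\},\qquad \omega=\nu\{y:\norm y\geq1\}.
\]
The second theorem of \cite{HM26} states that, for each fixed $r>0$, the times
with $R_t\leq r$ have dimension one in every interval $(s,\zeta)$. We determine
how fast $r$ may shrink.

\begin{theorem}\label{t:collapse}
In the stable case, almost surely, $R_t^\alpha\geq2\omega X_t(1)$ for all
$0<t<\zeta$, and
\[
 \dim\bigl\{t\in(s,\zeta):R_t^\alpha\leq uX_t(1)\bigr\}=1-\frac{2\omega}u
 \qquad\text{for all }0\leq s<\zeta\text{ and }u\geq2\omega .
\]
In particular, $\liminf_{t\uparrow\zeta}R_t^\alpha/X_t(1)=2\omega$.
\end{theorem}

Since $X_t(1)\to0$, letting $u\to\infty$ recovers the theorem just quoted.

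\begin{remark}\label{r:volume}
Take the Euclidean norm, with unit ball $B_1$. In the stable case, among sets
$S$ of given Lebesgue measure $|S|$, the ball centered at $x$ minimizes
$\nu(S^c-x)$. Hence $\Lambda_t\leq1/2$ gives
\[
 |S(X_t)|\geq|B_1|\,\bigl(2\omega X_t(1)\bigr)^{d/\alpha}\qquad\text{for all }t>0,
\]
and Theorem~\ref{t:collapse} shows that the constant is optimal. Thus there is
no time in $(0,\zeta)$ at which the support is Lebesgue null.
\end{remark}

\begin{remark}
Theorems~\ref{t:spectrum} and~\ref{t:collapse} use scaling, and we prove them
only in the stable case. For general $\nu$ we do not identify the supremum in
Theorem~\ref{t:flux}(b). It can be smaller than $b$, since
$\Lambda_t\leq X_t(1)\nu(\R^d)$.
\end{remark}

We now describe the method and its relation to earlier work. If a region
receives mass at rate $\lambda$, its mass near zero resembles a branching
process with immigration at rate $\lambda$. The zero sets of such processes
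were described by Foucart and Uribe Bravo \cite{FUB14} through the random
cutouts of \cite{FFS85}, and this is where the value $1-\lambda/b$ comes from.
In Section~\ref{s:upper} a single exponential martingale turns this picture
into all of our upper bounds.

For the lower bounds we follow \cite{HM25} in writing $X=V+W$, where $V$ stays
in a compact set and $W$ descends from the mass lost by $V$, and in looking for
zeros of $W(1)$. In \cite{HM25,HM26} the motion is killed when it exits a
domain. The rate of loss is then hard to control near the boundary, which
caused the restriction $\alpha<2/3$ in \cite{HM25}. In \cite{HM26} a maximal
inequality controls it outside a set of times of small Lebesgue measure, but
such a set might contain a prescribed null set $E$. We kill the motion earlier,
at a rate proportional to a function $g$ which blows up like an inverse square
at the boundary, and also at jumps which increase $g$ too much. The function
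$g$ is modeled on the Keller--Osserman barrier used by Iscoe \cite{Isc88} for
super-Brownian motion. It is both a Lyapunov function for the killed motion and
a bound for the excess killing rate (Lemma~\ref{l:lyap}). Consequently, with
high probability, the rate of loss is bounded \emph{at all times}, with the
correct constant.

Zeros of $W(1)$ are then produced by a second-moment and energy argument. This
scheme is that of \cite[Section~3]{HM26} and of random covering theory
\cite{Kah85}; we run it with martingale weights. Exact level sets are reached
by the codimension method of Taylor \cite{Tay66} and Hawkes \cite{Haw71}.

\section{Flux and upper bounds}\label{s:upper}

\noindent\textit{Conventions.}
The letter $C$ denotes unimportant constants. Filtrations are completed and
right-continuous. All our sets of times are jointly Borel in time and path, so
by Frostman's lemma the events concerning their dimensions are universally
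measurable.

\subsection{Preliminaries}

A \emph{test function} is a constant plus an element of $C_c^\infty$. We use
the following standard facts, which hold for any conservative Feller motion;
see \cite{EKR91,Fit88} and \cite[Chapters~3, 5 and~7]{Li11}. The process $X$ is
a Borel right process, so the strong Markov property and Blumenthal's law hold.
It has the branching property, and $\E_\mu[X_t(f)]=e^{-\beta t}\mu(P_tf)$. Its
jumps have the form $r\delta_x$, with compensator
$\dd t\,X_{t-}(\dd x)\,\pi(\dd r)$. For a test function $f\geq0$ and a $C^1$
function $w\geq0$,
\begin{gather}
 e^{\beta t}X_t(f)-\int_0^te^{\beta s}X_s(Af)\dd s\quad\text{is a martingale,}\label{e:lin}\\
 \exp\Bigl\{-w(t)X_t(f)+\int_0^tX_s\bigl(w'(s)f+w(s)Af-\psi(w(s)f)\bigr)\dd s\Bigr\}
 \quad\text{is a local martingale.}\label{e:exp}
\end{gather}

Let $v_t(z)$ solve $\partial_tv=-\psi(v)$, $v_0=z$. Then
$\E_\mu[e^{-zX_t(1)}]=e^{-\mu(1)v_t(z)}$, and $z\mapsto v_t(z)$ is increasing
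and subadditive. Since $\psi(z)\geq\beta z+bz^2$, for $b>0$ we have
\begin{equation}\label{e:v}
 v_t(z)\leq ze^{|\beta|t},\qquad
 v_t(z)\leq\frac1b\Bigl(\frac1t+|\beta|\Bigr),\qquad
 \P_\mu(X_t=0)\geq\exp\Bigl\{-\frac{\mu(1)}b\Bigl(\frac1t+|\beta|\Bigr)\Bigr\}.
\end{equation}

Fix a countable family $\Phi$ of $[0,1]$-valued functions, each the cube of a
function in $C_c^\infty$, with the following property: whenever a compact set
$Q$ lies in an open set $O$, some $\phi\in\Phi$ equals $1$ on $Q$ and has
support in $O$. If $\phi\in\Phi$ and $\phi(x)=0$, then the first two
derivatives of $\phi$ vanish at $x$, so $A\phi(x)=\int\phi(x+y)\nu(\dd y)$.
Therefore
\begin{equation}\label{e:dual}
 \Lambda(\mu)=\sup\{\mu(A\phi):\phi\in\Phi,\ \mu(\phi)=0\}.
\end{equation}
We also have
\begin{equation}\label{e:zero}
 \Lambda(\mu)=0\quad\Longleftrightarrow\quad S(\mu)+S(\nu)\subseteq S(\mu).
\end{equation}
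Indeed, if $x\in S(\mu)$, $y\in S(\nu)$ and $x+y\notin S(\mu)$, then small
balls around $x$ and $y$ make a positive contribution to $\Lambda(\mu)$. The
other implication is immediate. Since $S(\nu)$ contains a nonzero point,
\eqref{e:zero} shows that $\Lambda_t>0$ for every $t\in H$.

Finally, Fatou's lemma gives two semicontinuity properties. For open $O$, the
map $\mu\mapsto J_\mu(O)$ is lower semicontinuous. For a compact set
$Q\subseteq O$, the map $\mu\mapsto J_\mu(O^c)$ is finite and upper
semicontinuous on the measures carried by $Q$.

\subsection{Covering estimate}

\begin{proposition}\label{p:upper}
Almost surely, $\Lambda_t\leq b$ for all $t>0$, and $\Lambda_t=0$ at every jump
time of $X$. If $b>0$, $\lambda>0$ and $E\subseteq(0,\infty)$ is a
deterministic Borel set, then almost surely
\[
 \dim\{t\in E:\Lambda_t\geq\lambda\}\leq\dim E-\lambda/b,
\]
where a negative bound means that the set is empty.
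\end{proposition}

\begin{proof}
Fix $\lambda'>0$, $b'>b$ and $\phi\in\Phi$. Since $\psi(z)/z^2\to b$ as
$z\to\infty$, every small $\delta>0$ satisfies $\psi(z)\leq b'z^2$ for
$z\geq1/(3b'\delta)$. For such $\delta$ and for $s\geq0$, let
\[
 \cT=\bigl\{t\in[s+\delta,s+2\delta]:X_t(\phi)=0
 \text{ and }X_u(A\phi)\geq\lambda'\text{ for all }u\in[s,t]\bigr\}.
\]
Given $[t_0,t_0+h]\subseteq[s+\delta,s+2\delta]$, put
\[
 w(u)=\frac1{b'(t_0+2h-u)}\geq\frac1{3b'\delta},\qquad s\leq u\leq t_0+h.
\]
By convexity, $\psi(w\phi)\leq\phi\,\psi(w)\leq b'w^2\phi=w'\phi$. Hence the
local martingale \eqref{e:exp} with $f=\phi$, started at time $s$, begins at
most at $1$, and at any $t\in\cT\cap[t_0,t_0+h]$ it is at least
\[
 \exp\Bigl\{\lambda'\int_s^tw(u)\dd u\Bigr\}\geq\Bigl(\frac\delta{2h}\Bigr)^{\lambda'/b'}.
\]
The maximal inequality for nonnegative supermartingales gives
\[
 \P\bigl(\cT\cap[t_0,t_0+h]\neq\emptyset\bigr)\leq(2h/\delta)^{\lambda'/b'}.
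\]

Let $\gamma>\dim E$ with $\gamma\geq\lambda'/b'$. Cover
$E\cap[s+\delta,s+2\delta]$ by subintervals of lengths $h_j$ with
$\sum h_j^\gamma$ arbitrarily small. The expected sum of
$h_j^{\gamma-\lambda'/b'}$ over those subintervals which meet $\cT$ is at most
$C\sum h_j^\gamma$. It follows that almost surely
$\dim(\cT\cap E)\leq\dim E-\lambda'/b'$, and $\cT\cap E=\emptyset$ if this
bound is negative.

By \eqref{e:dual}, every continuity time $t>0$ of $X$ with $\Lambda_t>\lambda'$
lies in one of the countably many sets $\cT$ with $s,\delta$ rational. Varying
$\lambda'$ and $b'$ proves both bounds of the proposition at continuity times;
for the first, take $E=(0,\infty)$ and $\lambda'>b'$. It also shows that
$\{t:\Lambda_t>0\}$ is Lebesgue null.

The form of the compensator now implies that, almost surely, every jump
$X_t=X_{t-}+r\delta_x$ has $\Lambda(X_{t-})=0$ and $x\in S(X_{t-})$. Then
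$S(X_t)=S(X_{t-})$, and $\Lambda_t=0$ by \eqref{e:zero}.
\end{proof}

\section{Softly killed superprocesses}\label{s:kill}

From now on $b>0$. Fix a nonzero $\rho\in C_c^\infty$ with $0\leq\rho\leq1$,
and define
\begin{gather*}
 \Gamma(x)=\nabla\rho(x)\cdot\Sigma\nabla\rho(x)+\int(\rho(x+y)-\rho(x))^2\nu(\dd y),
 \qquad c=768\sup_x\bigl(|A\rho(x)|+\Gamma(x)\bigr),\\
 q(x)=\int\bigl[1\wedge16(\rho(x)-\rho(x+y))_+^2\bigr]\nu(\dd y).
\end{gather*}
Then $0<c<\infty$, the function $q$ is continuous with compact support, and
\begin{equation}\label{e:q}
 q\leq c,\qquad \mu(q)\leq J_\mu(\{\rho<1\})\quad\text{for all }\mu\in M_F .
\end{equation}

We truncate the barrier at a level $n\geq2$, so that all rates are bounded.
Choose a continuous $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1/4]$ and to
$0$ on $[1/2,\infty)$, and set
\[
 r=\frac1n+\Bigl(1-\frac1n\Bigr)\rho,\qquad g=r^{-2}-1,\qquad
 m(x,x')=\chi\Bigl(\frac{r(x')}{r(x)}\Bigr).
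\]
Thus $g$ is a nonnegative test function, equal to $0$ on $\{\rho=1\}$ and to
$n^2-1$ on $\{\rho=0\}$. Also $m$ vanishes when $|x-x'|$ is small enough.

Give a particle moving as $\xi$ a permanent mark at rate $2cg(\xi_t)$, and also
with probability $m(x,x')$ at each jump from $x$ to $x'$. The position and the
mark form a conservative Feller process on $\R^d\times\{0,1\}$, whose generator
is a bounded perturbation of $A$. The generator of the motion killed when it is
marked, and the total marking rate, are
\begin{align*}
 A^\flat f(x)&=Af(x)-\int m(x,x+y)f(x+y)\nu(\dd y)-2cg(x)f(x),\\
 \kappa(x)&=\int m(x,x+y)\nu(\dd y)+2cg(x).
\end{align*}

\begin{lemma}\label{l:lyap}
For every $n\geq2$, we have $A^\flat g\leq2c$ and $\kappa\leq q+3cg$.
\end{lemma}

\begin{proof}
Write $r=r(x)$, $r'=r(x+y)$, $m=m(x,x+y)$ and $G(r)=r^{-2}$. By the chain rule,
\[
 Ag=G'(r)Ar+3r^{-4}\,\nabla r\cdot\Sigma\nabla r+\int T\,\nu(\dd y),
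 \qquad T=G(r')-G(r)-G'(r)(r'-r).
\]
Subtracting $m\,g(x+y)$ from the integrand leaves
\[
 (1-m)T+m\bigl[1-G(r)+2r^{-3}(r'-r)\bigr].
\]
The second term is nonpositive, because $r\leq1$ and $m>0$ forces $r'<r$. If
$m<1$, then $r'\geq r/4$, and Taylor's formula gives
$T\leq768\,r^{-4}(r'-r)^2$. Therefore
\[
 A^\flat g\leq cr^{-4}-2cg^2=c(1+g)^2-2cg^2\leq2c .
\]

For the second bound, note that $m>0$ implies
$\rho(x)-\rho(x+y)\geq r-r'\geq r/2$. If $r\geq1/2$, this shows that
$\int m\dd\nu\leq q(x)$. If $r<1/2$, then $r^{-2}\leq2g$, and so
$\int m\dd\nu\leq4\Gamma r^{-2}\leq cg$.
\end{proof}

Let $\mu$ be carried by $\{\rho=1\}$. Consider the superprocess with mechanism
$\psi$ and the marked motion, started from $\mu$ with no mass marked. Let $V$
and $W$ be its unmarked and marked parts, and put $Z_t=W_t(1)$. Marks affect
neither the motion nor the branching, so by \eqref{e:laplace} the process
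$X=V+W$ has law $\P_\mu$.

\begin{lemma}\label{l:sup}
For all $a,h>0$ and $n\geq2$,
\[
 \P\Bigl(\sup_{t\leq h}V_t(g)>a\Bigr)\leq2ch\,e^{|\beta|h}\mu(1)/a .
\]
\end{lemma}

\begin{proof}
Apply \eqref{e:lin} to the function equal to $g$ on unmarked particles and to
$0$ on marked ones. This shows that
$e^{\beta t}V_t(g)-\int_0^te^{\beta s}V_s(A^\flat g)\dd s$ is a martingale
started from $0$. Stop it at $\tau=h\wedge\inf\{t:V_t(g)>a\}$. By
Lemma~\ref{l:lyap},
\[
 \E[e^{\beta\tau}V_\tau(g)]\leq2c\int_0^he^{\beta s}\E[X_s(1)]\dd s=2ch\mu(1).
\]
On the event in question $V_\tau(g)\geq a$, and the bound follows.
\end{proof}

\section{Zeros of the marked mass}

We keep the setting of Section~\ref{s:kill}. Fix $h,\lambda>0$ and put
$\Theta=e^{\lambda|\beta|h/b}$.

\subsection{Two-point estimate}

Let $T=\inf\{t:V_t(\kappa)>\lambda\}$. For $0\leq u\leq t\leq h$ and $z\geq0$,
define
\[
 N^{t,z}_u=\exp\Bigl\{-v_{t-u}(z)Z_u+\int_0^uv_{t-s}(z)V_s(\kappa)\dd s\Bigr\},
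 \qquad Y_t=N^{t,n}_{t\wedge T}.
\]
Apply \eqref{e:exp} to the indicator of the marked particles, with
$w(u)=v_{t-u}(z)$. Since $w'=\psi(w)$, we see that $N^{t,z}$ is a local
martingale started from $1$. When stopped at $T$ it is bounded, and hence a
martingale.

\begin{lemma}\label{l:two}
For $0\leq s<t\leq h$, we have $\E[Y_t]=1$ and
$\E[Y_sY_t]\leq\Theta\,\bigl(h/(t-s)\bigr)^{\lambda/b}$.
\end{lemma}

\begin{proof}
The first claim is clear, and conditioning at time $s$ gives
$\E[Y_sY_t]=\E[N^{s,n}_{s\wedge T}N^{t,n}_{s\wedge T}]$. Let $z=n+v_{t-s}(n)$.
By monotonicity, subadditivity and the flow property of $v$,
\[
 v_{s-u}(n)\leq v_{s-u}(z)\leq v_{s-u}(n)+v_{t-u}(n),\qquad u\leq s.
\]
Use the upper bound in the coefficient of $Z$ and the lower bound in the
integral. Since $V_u(\kappa)\leq\lambda$ for $u<T$, we get
\[
 N^{s,n}_{s\wedge T}N^{t,n}_{s\wedge T}
 \leq N^{s,z}_{s\wedge T}\exp\Bigl\{\lambda\int_0^sv_{t-u}(n)\dd u\Bigr\}.
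\]
The first factor on the right has mean one. By \eqref{e:v}, the second is at
most $\Theta\,(t/(t-s))^{\lambda/b}$.
\end{proof}

\subsection{Frostman estimate}

For a measure $\sigma$ on $[0,h]$, define the scale-invariant energy
\[
 \cE_\gamma(\sigma)=\iint\Bigl(\frac h{|t-s|}\Bigr)^\gamma\sigma(\dd s)\,\sigma(\dd t).
\]
It increases with $\gamma$ and is at least $\sigma(1)^2$. Write
$\cZ_\rho=\{t\geq0:S(X_t)\subseteq\supp\rho\}$.

\begin{proposition}\label{p:frost}
Let $\mu$ be carried by $\{\rho=1\}$, let $0<\lambda_0<\lambda$ and $\gamma>0$,
and let $\sigma$ be a probability measure on $[0,h]$ with
$\cE_{\gamma+\lambda/b}(\sigma)<\infty$. Put
\[
 \cR=\P_\mu\Bigl(\sup_{t\leq h}X_t(q)>\lambda_0\Bigr)
 +\frac{6c^2h\,e^{|\beta|h}\mu(1)}{\lambda-\lambda_0}.
\]
For $0<\eta<1$ and $L>0$, with $\P_\mu$-probability at least
\begin{equation}\label{e:frost1}
 \frac{(1-\eta)^2}{\Theta\,\cE_{\lambda/b}(\sigma)}
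 -\frac{\Theta\,\cE_{\gamma+\lambda/b}(\sigma)}{\eta^2L}-\cR,
\end{equation}
the set $\cZ_\rho\cap S(\sigma)$ carries a probability measure $\varpi$ with
$\cE_\gamma(\varpi)\leq L$. Consequently,
\begin{equation}\label{e:frost2}
 \P_\mu\bigl(\dim(\cZ_\rho\cap S(\sigma))\geq\gamma\bigr)
 \geq\frac1{\Theta\,\cE_{\lambda/b}(\sigma)}-\cR .
\end{equation}
\end{proposition}

\begin{proof}
Using regular conditional distributions given $X$, realize the marked processes
for all $n$ on one space, with the same sum $X$. At level $n$, set
$\varpi_n(\dd t)=Y_t\,\sigma(\dd t)$. Lemma~\ref{l:two} gives
\[
 \E[\varpi_n(1)]=1,\qquad \E[\varpi_n(1)^2]\leq\Theta\,\cE_{\lambda/b}(\sigma),\qquad
 \E[\cE_\gamma(\varpi_n)]\leq\Theta\,\cE_{\gamma+\lambda/b}(\sigma).
\]
Let $a=(\lambda-\lambda_0)/(3c)$, and let $\Omega_n$ be the event that
\[
 \varpi_n(1)\geq\eta,\qquad \cE_\gamma(\varpi_n)\leq\eta^2L,\qquad
 \sup_{t\leq h}X_t(q)\leq\lambda_0,\qquad \sup_{t\leq h}V_t(g)\leq a .
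\]
By the Paley--Zygmund inequality, Markov's inequality and Lemma~\ref{l:sup},
$\P(\Omega_n)$ is at least \eqref{e:frost1}. The same is then true of
$\P(\limsup_n\Omega_n)$.

On $\Omega_n$, Lemma~\ref{l:lyap} gives $V_t(\kappa)\leq\lambda$ for $t\leq h$,
so $T\geq h$. By the first two bounds in \eqref{e:v}, it follows that
$Y_t\leq Cn^{\lambda/b}e^{-nZ_t}$, with $C$ independent of $n$ and $t$. Thus
\[
 \varpi_n\{t:Z_t>n^{-1/2}\}\leq Cn^{\lambda/b}e^{-\sqrt n}.
\]
At all other times $t\leq h$,
\[
 X_t(\{\rho=0\})\leq Z_t+\frac{V_t(g)}{n^2-1}\leq n^{-1/2}+\frac a{n^2-1}.
\]

Now fix a sample point in infinitely many $\Omega_n$. Along these $n$ the masses
$\varpi_n(1)$ are bounded, so a subsequence converges weakly to a measure
$\varpi_\infty$ on $S(\sigma)$. It has mass at least $\eta$, and
$\cE_\gamma(\varpi_\infty)\leq\eta^2L$ by lower semicontinuity. In particular
it has no atoms. By the last two displays, every $t\in S(\varpi_\infty)$ is a
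limit of times $t_k$ with $X_{t_k}(\{\rho=0\})\to0$. If $X$ is continuous at
$t$, then $X_t$ gives no mass to the open set $(\supp\rho)^c$. There are only
countably many jump times, so $\varpi_\infty$ is carried by $\cZ_\rho$.
Normalizing it gives $\varpi$.

Finally, \eqref{e:frost2} follows from the energy criterion
\cite[Chapter~8]{Mat95}, on letting $L\to\infty$ and then $\eta\to0$.
\end{proof}

\section{Local support estimate}

For $0<\theta<1$, let $K=K_\theta$ be the zero set of a Bessel process of
dimension $2\theta$, started from $0$ and independent of $X$. Put
$K_0=[0,\infty)$. For $\theta>0$, the set $K$ is the closed range of a stable
subordinator of index $1-\theta$. It has dimension $1-\theta$, and almost surely
it misses any given positive time. Its local time measure is self-similar and
has finite $\gamma$-energy on bounded intervals for $\gamma<1-\theta$; see
\cite{Ber99}. We also use the theorem of Hawkes \cite{Haw71}: for a
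deterministic Borel set $B\subseteq(0,\infty)$,
\begin{equation}\label{e:hawkes}
 \dim B>\theta\ \Longrightarrow\ \P(K\cap B\neq\emptyset)>0
 \ \Longrightarrow\ \dim B\geq\theta .
\end{equation}

\begin{proposition}\label{p:local}
Fix $\theta\in[0,1)$. Almost surely, for every open set $D$, every interval $I$
and every $t_0\in K\cap H(D)\cap I$,
\[
 \dim\bigl(K\cap H(D)\cap I\bigr)\geq1-\theta-J_{t_0}(D^c)/b .
\]
\end{proposition}

\begin{proof}
Fix a nonzero $\rho\in\Phi$ and positive rationals $\lambda_1<\lambda$ and
$\gamma$ with $\gamma+\lambda/b<1-\theta$. The set
\[
 \cC=\{\mu\in M_F:\mu(1-\rho)=0,\ \mu(q)\leq\lambda_1\}
\]
is closed. We first show that, for $\mu\in\cC$,
\begin{equation}\label{e:germ}
 \P_\mu\bigl(\dim(K\cap\cZ_\rho\cap[0,h])\geq\gamma\text{ for all }h>0\bigr)=1.
\end{equation}
Let $\sigma_h$ be the normalized local time measure of $K$ on $[0,h]$, or
normalized Lebesgue measure if $\theta=0$. Its energies of order less than
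$1-\theta$ are finite, and their laws do not depend on $h$. Condition on $K$ and
apply \eqref{e:frost2} with $\sigma=\sigma_h$ and any
$\lambda_0\in(\lambda_1,\lambda)$. As $h\downarrow0$ we have $\Theta\to1$, and
$\cR\to0$ by right continuity. So the probability in \eqref{e:germ} is at least
$\E[1/\cE_{\lambda/b}(\sigma_1)]>0$. The pair formed by $X$ and the Bessel
process is a right process, and Blumenthal's law gives \eqref{e:germ}.

For rational $s>0$, let $\tau=\inf\{t\geq s:t\in K,\ X_t\in\cC\}$. If
$\tau<\infty$, then $\tau\in K$ and $X_\tau\in\cC$. By the strong Markov
property, almost surely on $\{\tau<\infty\}$,
\begin{equation}\label{e:germ2}
 \dim\bigl(K\cap\cZ_\rho\cap[\tau,\tau+h]\bigr)\geq\gamma\qquad\text{for all }h>0.
\end{equation}
This holds simultaneously for the countably many choices made so far.

Now let $D,I,t_0$ be as in the statement, and take rationals
$\lambda_1,\lambda,\gamma$ as above with $\lambda_1>J_{t_0}(D^c)$. If there are
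none, there is nothing to prove. The measure $J_{t_0}$ is finite outside any
neighborhood of $S(X_{t_0})$. Hence there is a compact set $Q$ with
$S(X_{t_0})\subseteq Q\subseteq D$ and $J_{t_0}(Q^c)<\lambda_1$. Choose
$\rho\in\Phi$ equal to $1$ on $Q$ and supported in $D$. By \eqref{e:q},
$X_{t_0}\in\cC$. For a positive rational $s\in I$ with $s<t_0$, we get
$s\leq\tau\leq t_0<\zeta$. So for small $h$ the set in \eqref{e:germ2} lies in
$K\cap H(D)\cap I$. Let $\lambda\downarrow J_{t_0}(D^c)$ and
$\gamma\uparrow1-\theta-J_{t_0}(D^c)/b$.
\end{proof}

To reach a given value of the flux, we need to adjust the domain finely. The
following lemma is proved in Appendix~\ref{s:app}.

\begin{lemma}\label{l:tune}
Suppose that $\nu$ has no atoms and that $S(\mu)$ is a compact subset of an open
set $G$. If $J_\mu(G^c)\leq a<a'$ and $a<\Lambda(\mu)$, then there is a bounded
open set $D$ with
\[
 S(\mu)\subseteq D\subseteq\overline D\subseteq G,\qquad
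 a<J_\mu(\overline D^{\,c})\leq J_\mu(D^c)<a'.
\]
\end{lemma}

\subsection{Proofs of Theorems \ref{t:main} and \ref{t:flux}}

\begin{proof}[Proof of Theorem \ref{t:main}]
Part (a) follows from Proposition~\ref{p:upper} and \eqref{e:zero}. Since
$\Lambda_t>0$ on $H$, the same proposition gives the last assertion of (b).

For the dimension formula, it suffices to show that for a fixed bounded interval
$I\subseteq(0,h)$ and $0<\gamma<\dim(E\cap I)$,
\begin{equation}\label{e:goal}
 \P_{X_0}\bigl(\dim\{t\in E\cap I:S(X_t)\text{ is compact}\}\geq\gamma\bigr)=1.
\end{equation}
Indeed, every interval is a countable union of rational ones, and $X_t\neq0$ for
$t<\zeta$.

By Frostman's lemma, there is a probability measure $\sigma$ with compact
support in $E\cap I$ and finite energy of some order greater than $\gamma$. Take
$\lambda$ so small that $\cE_{\gamma+\lambda/b}(\sigma)<\infty$, and let
$\lambda_0=\lambda/2$. Fix a cutoff $\rho_1$ equal to $1$ on the unit ball, and
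put $\rho=\rho_1(\cdot/R)$. The first two derivatives of $\rho$ are $O(1/R)$,
and $|\rho(x+y)-\rho(x)|\leq C(1\wedge|y|/R)$. By dominated convergence,
$c\to0$ as $R\to\infty$. Since $q\leq c$, also $\cR\to0$, uniformly over initial
measures $\mu\leq X_0$.

Write $X=X^1+X^2$, with independent summands started from the restrictions of
$X_0$ to $\{|x|\leq R\}$ and $\{|x|>R\}$. By \eqref{e:v}, $X^2$ is extinct by
time $\min S(\sigma)>0$ with probability tending to one as $R\to\infty$.
Applying \eqref{e:frost2} to $X^1$, we find that the probability in
\eqref{e:goal} is at least $1/(\Theta\,\cE_{\lambda/b}(\sigma))$. This tends to
one as $\lambda\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:flux}]
Proposition~\ref{p:upper}, used for rational $\lambda$, gives $\Lambda_t\leq b$
and
\begin{equation}\label{e:ub}
 \dim\{t>0:\Lambda_t\geq\lambda\}\leq1-\lambda/b\qquad\text{for all }\lambda\in[0,b].
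\end{equation}
Since $\Lambda_t\geq J_t(D^c)$ on $H(D)$, this yields the upper bounds in (a)
and (b). The lower bound in (a) is Proposition~\ref{p:local} with $\theta=0$.
It remains to prove the lower bound in (b). We use repeatedly that $X$ is
continuous at every $t\in H$, because $\Lambda_t>0$ there.

\smallskip\noindent\textit{Step 1: flux above $\lambda$.}
Let $t_0\in H\cap I$ satisfy $\Lambda_{t_0}>\lambda$. Given $\eps>0$, use
Lemma~\ref{l:tune} to find $D\supseteq S(X_{t_0})$ with
$\lambda<J_{t_0}(\overline D^{\,c})\leq J_{t_0}(D^c)<\lambda+\eps$. By lower
semicontinuity, $\Lambda_t>\lambda$ for all $t\in H(D)$ close to $t_0$. Applying
(a) to a small interval around $t_0$ and letting $\eps\downarrow0$ gives
\begin{equation}\label{e:above}
 \dim\{t\in H\cap I:\Lambda_t>\lambda\}\geq1-\lambda/b .
\end{equation}

\smallskip\noindent\textit{Step 2: a property of $K$.}
Fix a rational $\theta\in(0,1)$. By independence, almost surely $K$ contains no
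jump time of $X$. Also, Proposition~\ref{p:upper} with $E=K\setminus\{0\}$ gives
$\dim\{t\in K:\Lambda_t\geq\lambda'\}\leq1-\theta-\lambda'/b$ for all
$0<\lambda'<b(1-\theta)$. Comparing this with Proposition~\ref{p:local}, we see
that almost surely:
\begin{enumerate}[(P)]
\item[(P)] if $s\in K\cap H(D)$ and $J_s(D^c)<\lambda'<b(1-\theta)$, then every
neighborhood of $s$ contains a time $t\in K\cap H(D)$ with $\Lambda_t<\lambda'$.
\end{enumerate}

\smallskip\noindent\textit{Step 3: flux equal to $\lambda$.}
Work on the almost sure event of Step 2. Suppose that $0<\lambda<b(1-\theta)$
and that some $t_0\in K\cap H\cap I$ has $\Lambda_{t_0}>\lambda$. We construct a
time in $K\cap H\cap I$ with flux exactly $\lambda$.

Enumerate the pairs $(\phi_n,\lambda_n)$, $n\geq1$, with $\phi_n\in\Phi$ and
rational $\lambda_n>\lambda$. By \eqref{e:dual}, the closed sets
\[
 \cC_n=\{\mu:\mu(\phi_n)=0,\ \mu(A\phi_n)\geq\lambda_n\}
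\]
have union $\{\Lambda>\lambda\}$, and $\Lambda\geq\lambda_n$ on $\cC_n$. We
choose open sets $G_n$, compact intervals $\Delta_n\subseteq I$, and times
$t_n\in K\cap H(G_n)$ interior to $\Delta_n$, such that
\begin{equation}\label{e:inv}
 J_{t_n}(G_n^c)<\lambda<\Lambda_{t_n}.
\end{equation}
Start with $G_0=\R^d$ and any $\Delta_0$ around $t_0$. For $n\geq1$ we also
require:
\begin{enumerate}[(i)]
\item $\overline{G_n}$ is a compact subset of $G_{n-1}$, and
$\Delta_n\subseteq\Delta_{n-1}$ has length at most $1/n$;
\item $X_t\notin\cC_n$ and $J_t(\overline{G_n}^{\,c})>\lambda-1/n$ for all
$t\in\Delta_n$.
\end{enumerate}
Given stage $n-1$, pick $\lambda<\lambda'<\min\{\lambda_n,b(1-\theta)\}$.
Lemma~\ref{l:tune} provides a bounded open $D\supseteq S(X_{t_{n-1}})$ with
$\overline D\subseteq G_{n-1}$ and
\[
 \lambda<J_{t_{n-1}}(\overline D^{\,c})\leq J_{t_{n-1}}(D^c)<\lambda'.
\]
By (P), choose $t_n\in K\cap H(D)$ with $\Lambda_{t_n}<\lambda'$, so that
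$X_{t_n}\notin\cC_n$. Take it so close to $t_{n-1}$ that it is interior to
$\Delta_{n-1}$ and, by the two semicontinuity properties,
\[
 J_{t_n}(G_{n-1}^c)<\lambda<J_{t_n}(\overline D^{\,c})\leq\Lambda_{t_n}.
\]
Apply Lemma~\ref{l:tune} to $X_{t_n}$ and $G_{n-1}$, with
$a=\max\{J_{t_n}(G_{n-1}^c),\lambda-1/n\}$ and $a'=\lambda$, and call the
resulting set $G_n$. Then \eqref{e:inv} holds. The conditions in (ii) hold at
$t_n$, and hence on a short enough interval $\Delta_n$ around it.

The times $t_n$ converge to some $t\in K\cap\bigcap_n\Delta_n$, and $X$ is
continuous at $t$. Therefore $S(X_t)\subseteq\overline{G_n}$ for all $n$. By
(ii), $\Lambda_t\geq\lambda$ and $X_t\notin\bigcup_n\cC_n$. So
$\Lambda_t=\lambda$ and $t\in H$.

\smallskip\noindent\textit{Step 4: conclusion.}
By Fubini's theorem, for almost every path $X$ and every rational $\theta$, the
event of Step 2 holds for almost every $K_\theta$. Fix such a path, $I$ and
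$\lambda$ as in (b), and a rational $0<\theta<1-\lambda/b$. By \eqref{e:above}
and \eqref{e:hawkes}, $K$ meets $\{t\in H\cap I:\Lambda_t>\lambda\}$ with
positive probability. By Step 3 it then meets
$\{t\in H\cap I:\Lambda_t=\lambda\}$. Using \eqref{e:hawkes} again, this set has
dimension at least $\theta$. Let $\theta\uparrow1-\lambda/b$.
\end{proof}

\section{The stable case}

In this section $A=-(-\Delta)^{\alpha/2}$ and $\psi(z)=z^2/2$. Then $X$ is
continuous, $\beta=0$, $\Theta=1$, and $\P_\mu(X_t=0)=e^{-2\mu(1)/t}$. For
$m>0$, the \emph{rescaled} process $m^{-1}X_{mt}(y+m^{1/\alpha}\,\cdot\,)$ is
again a stable superprocess.

Let $D(y,r)$ be the open ball for the norm $\norm\cdot$. The density of $\nu$ is
a mixture of indicators of centered Euclidean balls. By Anderson's inequality
\cite{And55}, the volume of the intersection of two symmetric convex bodies is
largest when they are concentric. Hence
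\begin{equation}\label{e:and}
 \nu\bigl(D(y,r)^c-x\bigr)\geq\nu\bigl(D(0,r)^c\bigr)=\omega r^{-\alpha},
 \qquad x,y\in\R^d.
\end{equation}
Equality holds for $x=y$. To produce a prescribed flux, we therefore look for
mass which is concentrated near one point.

\subsection{Concentration estimates}

\begin{lemma}\label{l:cond}
For every $M>0$ there is $p>0$ such that, whenever $\mu(1)=1$,
\[
 \P_\mu\bigl(X_2(D(y,1))\geq M\text{ for some }y\in S(\mu)\bigr)\geq p .
\]
\end{lemma}

\begin{proof}
We use the cluster representation \cite[Section~II.7]{Per02}. For any initial
measure $\mu'$, $X_1$ is distributed as $\sum_i\eta_i(\cdot-x_i)$, where the
pairs $(x_i,\eta_i)$ are Poisson with intensity $\mu'\otimes\mathbf R$. Here
$\mathbf R$ is a finite measure on $M_F$ whose mean is the law of $\xi_1$
started from $0$. That law charges $D(0,1/2)$, so for some $a>0$,
\[
 a'=\mathbf R\{\eta:\eta(D(0,1/2))\geq a\}>0 .
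\]
With probability at least $1-e^{-a'}$, therefore, $X_1(D(y,1/2))\geq a$ for some
$y\in S(\mu)$. Restart from such a state. The number of clusters rooted in
$D(y,1/2)$ which give mass at least $a$ to $D(y,1)$ is Poisson with mean at
least $aa'$. It exceeds $M/a$ with probability bounded below.
\end{proof}

\begin{lemma}\label{l:seed}
Let $0<a<1/2$, $0<\gamma<1-2a$ and $0<\eps<1/2$, and put
$r_a=(\omega/a)^{1/\alpha}$. There are $\delta,r_0,p,L>0$ such that, for every
probability measure $\mu$ carried by $D(0,r_0)$, the following hold together
with $\P_\mu$-probability at least $p$:
\begin{enumerate}[(i)]
\item $|X_t(1)-1|\leq\eps$ for all $t\leq\delta$, and $X_\delta(D(0,\eps))\geq1/2$;
\item there is a probability measure $\varpi$ on $[\delta/2,\delta]$ with
$\cE_\gamma(\varpi)\leq L$ (taking $h=\delta$) such that
$S(X_t)\subseteq D(0,r_a)$ for all $t\in S(\varpi)$.
\end{enumerate}
\end{lemma}

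\begin{proof}
Choose $a<\lambda_0<\lambda$ with $\gamma+2\lambda<1$. Take $\rho$ supported in
$D(0,r_a)$ and equal to $1$ on $D(0,r')$, where $r'<r_a$ satisfies
$\omega(r')^{-\alpha}<\lambda_0$. By \eqref{e:q}, $q(0)<\lambda_0$. Choose
$r_0<\min\{r',\eps/2\}$ so that $\sup_{D(0,r_0)}q<\lambda_0$.

For a test function $f$, the martingale \eqref{e:lin} has bracket
$\int_0^tX_s(f^2)\dd s$. By Doob's inequality,
$\sup_{t\leq\delta}|X_t(f)-\mu(f)|\to0$ in probability as $\delta\downarrow0$,
uniformly over $\mu(1)=1$. By uniform approximation, the same is true for $f=q$.
So, uniformly in our $\mu$, the probability of (i) tends to one, and the term
$\cR$ of Proposition~\ref{p:frost} with $h=\delta$ tends to zero.

Let $\sigma$ be uniform on $[\delta/2,\delta]$. Its energies do not depend on
$\delta$. With $\eta=1/2$ and $L$ large, the difference of the first two terms
in \eqref{e:frost1} is a positive constant $2p$. Now take $\delta$ small. The set
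$\cZ_\rho$ is closed, so it contains $S(\varpi)$.
\end{proof}

\begin{proposition}\label{p:boost}
Let $\mu\neq0$ have compact support in an open set $G$, and suppose that
$\Lambda(\mu)\leq\lambda<1/2$. Then $\P_\mu$-almost surely there are arbitrarily
small $t\in H(G)$ with $\Lambda_t>\lambda$.
\end{proposition}

\begin{proof}
We add the missing flux by creating a small concentrated cluster in an empty
region. Put $\ell=\Lambda(\mu)$, choose $\eps>0$ with $\lambda+4\eps<1/2$, and
let $a=\lambda-\ell+3\eps$. Then we can choose $\gamma'>0$ such that
\[
 \gamma:=\gamma'+2(\ell+\eps)<1-2a .
\]
Let $\delta,r_0,p,L$ be given by Lemma~\ref{l:seed}.

Choose $\phi\in\Phi$ with support disjoint from $S(\mu)$ and
$\mu(A\phi)>\ell-\eps$. Shrinking $G$, assume that $G\cap\supp\phi=\emptyset$.
Choose $\rho$ supported in $G$ and equal to $1$ on a compact neighborhood $Q$ of
$S(\mu)$. Fix an open ball $D'\subseteq G\setminus\supp\rho$, and let $D''$ be
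the concentric ball of half the radius. Below, $h>0$ is small and the constants
$C_i,p_i>0$ do not depend on it.

\smallskip\noindent\textit{Step 1: creating the cluster.}
The stable density is comparable to $t|x|^{-d-\alpha}$ for
$|x|\geq t^{1/\alpha}$. So for small $t$, the mean of $X_t(D'')$ is comparable to
$t$, and $\E_\mu[X_t(Q^c)]\leq Ct$. Moreover,
\[
 \operatorname{Var}X_t(D'')=\int_0^t\mu P_s\bigl((P_{t-s}\1_{D''})^2\bigr)\dd s
 \leq t\,\E_\mu[X_t(D'')].
\]
By the Paley--Zygmund inequality, $\P_\mu(X_{C_1h}(D'')\geq h)\geq p_1$.

Put $M=r_0^{-\alpha}$, $m=Mh$ and $t_1=(C_1+2)h$. Apply Lemma~\ref{l:cond},
rescaled by $h$, to a part of $X_{C_1h}|_{D''}$ of mass $h$. Then apply Markov's
inequality to $X_{t_1}(Q^c)$. We find that, for large enough $C_2$, the event
\[
 \cG_h=\bigl\{X_{t_1}(D(y,r_0m^{1/\alpha}))\geq m\text{ for some }y\in\overline{D''},
 \text{ and }X_{t_1}(Q^c)\leq C_2h\bigr\}
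\]
has probability at least $p_2$.

\smallskip\noindent\textit{Step 2: emptying the rest of space.}
On $\cG_h$, write $X_{t_1}=\mu_1+\mu_2+\mu_3$, where $\mu_1$ has mass $m$ and is
carried by $D(y,r_0m^{1/\alpha})$, $\mu_2=X_{t_1}|_Q$, and $\mu_3(1)\leq C_2h$.
Given $\cF_{t_1}$, the process $X_{t_1+\cdot}$ is distributed as a sum of
independent processes $X^1,X^2,X^3$ started from these measures.

With probability at least $p_3=\exp\{-4C_2/(\delta M)\}$, $X^3$ is extinct by
time $\delta m/2$. With probability at least $p$, $X^1$ satisfies the rescaled
conclusions of Lemma~\ref{l:seed}, which supply a measure $\varpi$ on
$[\delta m/2,\delta m]$. Given $X^1$, apply \eqref{e:frost2} to $X^2$ with
$\sigma=\varpi$, time horizon $\delta m$, and
$(\lambda_0,\lambda,\gamma)$ replaced by $(\ell+\eps/2,\ell+\eps,\gamma')$. With
probability at least $1/L-\cR_h$, some $t\in S(\varpi)$ has
$S(X^2_t)\subseteq\supp\rho$. Here $\cR_h$ is the error term for $\mu_2$. Since
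$\mu_2\leq X_{t_1}$, and $\mu(q)\leq\ell$ by \eqref{e:q},
\[
 \E_\mu[\cR_h]\leq\P_\mu\Bigl(\sup_{t\leq t_1+\delta m}X_t(q)>\ell+\eps/2\Bigr)+Ch
 \longrightarrow0 .
\]
Thus $\cG_h$ and these three events all occur with probability at least
$pp_3p_2/L-o(1)$.

\smallskip\noindent\textit{Step 3: computing the flux.}
At the time $t$ just found, $X_{t_1+t}=X^1_t+X^2_t$ has compact support in
$\supp\rho\cup D(y,r_am^{1/\alpha})\subseteq G$, and $X^1_t(1)\geq(1-\eps)m$.
The small ball stays a fixed distance away from $(D')^c$. So \eqref{e:and}
gives, for small $h$,
\[
 J_{t_1+t}\bigl(D'\setminus D(y,r_am^{1/\alpha})\bigr)
 \geq(1-\eps)m\Bigl(\frac am-C\Bigr)\geq a-\eps .
\]
With probability tending to one, we also have $X_s(A\phi)>\ell-\eps$ for all
$s\leq t_1+\delta m$. The sets $\supp\phi$ and
$D'\setminus D(y,r_am^{1/\alpha})$ are disjoint from each other and from
$S(X_{t_1+t})$. Hence $\Lambda_{t_1+t}>a+\ell-2\eps>\lambda$.

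Since $t_1+\delta m=O(h)$, the event in the proposition has positive
probability. By Blumenthal's law it has probability one.
\end{proof}

\subsection{Proofs of Theorems \ref{t:spectrum} and \ref{t:collapse}}

\begin{proof}[Proof of Theorem \ref{t:spectrum}]
By Theorem~\ref{t:flux}(b) and \eqref{e:ub}, it suffices to find in each
$I\subseteq(0,\zeta)$ a time of $H$ with flux $1/2$. We first claim that almost
surely:
\begin{enumerate}[(Q)]
\item[(Q)] if $G$ is open, $t_0\in H(G)$ and $\lambda<1/2$, then every
neighborhood of $t_0$ contains a time $t\in H(G)$ with $\Lambda_t>\lambda$.
\end{enumerate}
It is enough to treat rational $\lambda$ and sets $G$ which are finite unions of
rational balls. Choose $\rho\in\Phi$ with
$S(X_{t_0})\subseteq\supp\rho\subseteq G$, and a positive rational $s<t_0$ close
to $t_0$. The stopping time $\tau=\inf(\cZ_\rho\cap[s,\infty))$ lies in
$[s,t_0]\cap H(G)$. If $\Lambda_\tau>\lambda$, take $t=\tau$. Otherwise apply
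Proposition~\ref{p:boost} at time $\tau$. Only countably many stopping times are
involved, so (Q) follows.

By Theorem~\ref{t:main}, there is $t_0\in H\cap I$. Let $G_0=\R^d$, and let
$\Delta_0\subseteq I$ be a compact interval with $t_0$ in its interior.
Inductively, use (Q) to choose $t_n\in H(G_{n-1})$, interior to $\Delta_{n-1}$,
with $\Lambda_{t_n}>1/2-1/n$. Then choose a bounded open neighborhood $G_n$ of
$S(X_{t_n})$ such that $\overline{G_n}\subseteq G_{n-1}$ and
$J_{t_n}(\overline{G_n}^{\,c})>1/2-1/n$. By lower semicontinuity, this
inequality persists on a compact interval $\Delta_n\subseteq\Delta_{n-1}$ around
$t_n$, of length at most $1/n$.

The limit $t=\lim t_n$ satisfies $S(X_t)\subseteq\overline{G_n}$ for every $n$.
Hence $\Lambda_t\geq1/2$ and $t\in H$. By Theorem~\ref{t:flux},
$\Lambda_t=1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:collapse}]
By \eqref{e:and}, $\Lambda_t\geq\omega X_t(1)R_t^{-\alpha}$ for $0<t<\zeta$. So
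the lower bound on $R_t$ follows from $\Lambda_t\leq1/2$, and the upper bound on
the dimension follows from \eqref{e:ub}.

For the lower bound on the dimension, fix rationals $u>2\omega$ and
$0<\gamma<1-2\omega/u$, and let
\[
 \cT=\{t\in(0,\zeta):R_t^\alpha\leq uX_t(1)\}.
\]
We claim that there is $p_0>0$ such that
\begin{equation}\label{e:unif}
 \P_\mu(\dim\cT\geq\gamma)\geq p_0\qquad\text{for every }\mu\neq0 .
\end{equation}
By scaling, assume that $\mu(1)=1$. Choose $a$ with $\omega/u<a<(1-\gamma)/2$.
Then $r_a^\alpha<u$, so there is $\eps\in(0,1/2)$ with
$(r_a+2\eps)^\alpha\leq u(1-\eps)$. Take $\delta,r_0$ from Lemma~\ref{l:seed},
and put $M=r_0^{-\alpha}$.

By Lemma~\ref{l:cond} and Markov's inequality, there is a constant $C$ such
that, with probability bounded below, $X_2(1)\leq C$ and $X_2(D(y,1))\geq M$ for
some $y$. Split off a part of $X_2$ of mass $M$ carried by $D(y,1)$. The
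descendants of the remainder die out within time $\delta M/2$ with probability
at least $e^{-4C/(\delta M)}$. Rescale the descendants of the chosen part by $M$
around $y$, and call the result $\widetilde X$. It starts from a probability
measure on $D(0,r_0)$, so it satisfies (i) and (ii) of Lemma~\ref{l:seed} with
probability bounded below.

Condition on this event and on the path of $\widetilde X$ up to time $\delta$.
By (i), $\widetilde X_\delta$ has mass at most $2$, of which at least $1/2$ lies
in $D(0,\eps)$. By Lemma~\ref{l:F} below, restricted to extinction within time
one, the extinction point $\widetilde F$ lies in $D(0,2\eps)$ with conditional
probability at least
\[
 \tfrac14\,e^{-4}\,\P(\norm{\xi_1-\xi_0}<\eps)>0 .
\]
When all these events occur, $\widetilde F$ is the rescaled extinction point of
$X$. At every $t\in S(\varpi)$, the rescaled support lies within distance
$r_a+2\eps$ of $\widetilde F$, and the rescaled mass is at least $1-\eps$. The
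ratio $R_t^\alpha/X_t(1)$ is invariant under rescaling, so these times
correspond to times of $\cT$. Since $\dim S(\varpi)\geq\gamma$, this proves
\eqref{e:unif}.

As in \cite{HM26}, we now stop at levels of the total mass. Let
$\tau_n=\inf\{t:X_t(1)\leq1/n\}$, so that $\tau_n<\zeta$ and
$\tau_n\uparrow\zeta$. Put $B_k=\{\dim(\cT\cap(\tau_k,\zeta))\geq\gamma\}$. By
\eqref{e:unif} and the strong Markov property,
$\P(B_k\mid\cF_{\tau_n})\geq p_0$ for $n\geq k$. The path is continuous and
vanishes from $\zeta$ on, so $B_k\in\bigvee_n\cF_{\tau_n}$ up to null sets. By
L\'evy's zero--one law, $\1_{B_k}\geq p_0$ almost surely, that is,
$\P(B_k)=1$. Intersecting over $k,u,\gamma$ and using monotonicity in $u$
completes the proof.
\end{proof}

\appendix
\section{Auxiliary lemmas}\label{s:app}

\begin{proof}[Proof of Lemma \ref{l:tune}]
The measure $J=J_\mu$ has no atoms and is finite outside each neighborhood of
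$S(\mu)$. Let $D_0$ be the open $\eps$-neighborhood of $S(\mu)$, with $\eps$
chosen so that
\[
 \overline{D_0}\subseteq G,\qquad J(\partial D_0)=0,\qquad J(D_0^c)>a .
\]
Choose a compact set $Q$ with $\overline{D_0}\subseteq Q\subseteq G$ and
$J(Q^c)<a'$. Cover $Q\setminus D_0$ by finitely many open balls
$B_1,\dots,B_k$ with closures in $G\setminus S(\mu)$, such that
$J(\partial B_i)=0$ and $J(B_i)<a'-a$. Put $D_j=D_0\cup B_1\cup\dots\cup B_j$.
The numbers $J(D_j^c)=J(\overline{D_j}^{\,c})$ start above $a$, end below $a'$,
and decrease by less than $a'-a$ at each step. One of them therefore lies in
$(a,a')$.
\end{proof}

The next formula goes back to Tribe \cite{Tri92}. We include a short proof.

\begin{lemma}\label{l:F}
In the stable case, let $\mu\neq0$ and $\bar\mu=\mu/\mu(1)$. For bounded Borel
$f$,
\[
 \E_\mu[f(F)]=\E_\mu[\bar\mu(P_\zeta f)].
\]
\end{lemma}

\begin{proof}
We may take $f\geq0$ continuous. Differentiate \eqref{e:laplace} at the constant
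function $z>0$ in the direction $f$. The derivative of $u_t$ solves a linear
equation with the spatially constant potential $v_s(z)$, so it equals
$\exp\{-\int_0^tv_s(z)\dd s\}P_tf$. Comparing with the case $f=1$ gives
\[
 \E_\mu\bigl[X_t(f)e^{-zX_t(1)}\bigr]
 =\bar\mu(P_tf)\,\E_\mu\bigl[X_t(1)e^{-zX_t(1)}\bigr].
\]
Hence $\E_\mu[X_t(f)\mid X_t(1)]=X_t(1)\,\bar\mu(P_tf)$.

Let $\zeta_n$ be the largest multiple of $1/n$ strictly below $\zeta$. The
conditional probability of $\{\zeta_n=k/n\}$ given $\cF_{k/n}$ depends only on
$X_{k/n}(1)$. Summing over $k$, we obtain
\[
 \E_\mu\bigl[X_{\zeta_n}(f)/X_{\zeta_n}(1)\bigr]=\E_\mu[\bar\mu(P_{\zeta_n}f)].
\]
Let $n\to\infty$ and use $X_t/X_t(1)\to\delta_F$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{And55} T.~W. Anderson. The integral of a symmetric unimodal function
over a symmetric convex set and some probability inequalities.
\emph{Proc. Amer. Math. Soc.} 6 (1955), 170--176.

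\bibitem{Ber99} J.~Bertoin. Subordinators: examples and applications. In
\emph{Lecture Notes in Math.} 1717, Springer, 1999, 1--91.

\bibitem{EKR91} N.~El Karoui and S.~Roelly. Propri\'et\'es de martingales,
explosion et repr\'esentation de L\'evy--Khintchine d'une classe de processus de
branchement \`a valeurs mesures. \emph{Stochastic Process. Appl.} 38 (1991),
239--266.

\bibitem{EP91} S.~N. Evans and E.~Perkins. Absolute continuity results for
superprocesses with some applications. \emph{Trans. Amer. Math. Soc.} 325
(1991), 661--681.

\bibitem{Fit88} P.~J. Fitzsimmons. Construction and regularity of
measure-valued Markov branching processes. \emph{Israel J. Math.} 64 (1988),
337--361.

\bibitem{FFS85} P.~J. Fitzsimmons, B.~Fristedt and L.~A. Shepp. The set of real
numbers left uncovered by random covering intervals.
\emph{Z. Wahrsch. Verw. Gebiete} 70 (1985), 175--189.

\bibitem{FUB14} C.~Foucart and G.~Uribe Bravo. Local extinction in
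continuous-state branching processes with immigration. \emph{Bernoulli} 20
(2014), 1819--1844.

\bibitem{Haw71} J.~Hawkes. On the Hausdorff dimension of the intersection of the
range of a stable process with a Borel set. \emph{Z. Wahrsch. Verw. Gebiete} 19
(1971), 90--102.

\bibitem{HM25} J.~Hong and L.~Mytnik. Exceptional times for the instantaneous
propagation of superprocess (2025). Preprint version: arXiv:2311.13757.

\bibitem{HM26} J.~Hong and L.~Mytnik. Exceptional times of compact support for
$\alpha$-stable superprocesses. arXiv:2610.34757 (2026).

\bibitem{HO26} T.~Hughes and M.~Ortgiese. A compact support property for
infinite-dimensional SDEs with H\"older continuous coefficients.
arXiv:2603.29442 (2026).

\bibitem{Isc88} I.~Iscoe. On the supports of measure-valued critical branching
Brownian motion. \emph{Ann. Probab.} 16 (1988), 200--221.

\bibitem{Kah85} J.-P. Kahane. \emph{Some Random Series of Functions}, 2nd ed.
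Cambridge University Press, 1985.

\bibitem{Li11} Z.~Li. \emph{Measure-Valued Branching Markov Processes}.
Springer, 2011.

\bibitem{LZ08} Z.~Li and X.~Zhou. Distribution and propagation properties of
superprocesses with general branching mechanisms. \emph{Commun. Stoch. Anal.} 2
(2008), 469--477.

\bibitem{Mat95} P.~Mattila. \emph{Geometry of Sets and Measures in Euclidean
Spaces}. Cambridge University Press, 1995.

\bibitem{Per90} E.~Perkins. Polar sets and multiple points for super-Brownian
motion. \emph{Ann. Probab.} 18 (1990), 453--491.

\bibitem{Per02} E.~Perkins. Dawson--Watanabe superprocesses and measure-valued
diffusions. In \emph{Lecture Notes in Math.} 1781, Springer, 2002.

\bibitem{Tay66} S.~J. Taylor. Multiple points for the sample paths of the
symmetric stable process. \emph{Z. Wahrsch. Verw. Gebiete} 5 (1966), 247--264.

\bibitem{Tri92} R.~Tribe. The behavior of superprocesses near extinction.
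\emph{Ann. Probab.} 20 (1992), 286--311.
\end{thebibliography}

\end{document}
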